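\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title{Fano contractions to codimension three centres}
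\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $G$-equivariant birational morphisms $f\colon Y\to X$, with $Y$ terminal and $-K_Y$ $f$-ample, whose centre is a codimension three orbit in the smooth locus of $X$. The relative Picard number is arbitrary. Such a morphism is locally toric and has at most three exceptional divisors, whose weights are Farey neighbours. Without a group action, we determine exactly over which points of a smooth codimension three centre a divisorial contraction is a weighted blow-up. Over the other points the number of generators needed to describe it is unbounded, already in dimension four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complex projective variety $Y$ with terminal singularities, every $K_Y$-negative face of the cone of curves is contracted by a morphism $f\colon Y\to X$ for which $-K_Y$ is $f$-ample \cite[Theorem~3.7]{KM}. When $f$ is birational we call it a \emph{Fano contraction}, and we call the image $Z$ of its exceptional locus its \emph{centre}. The divisorial contractions of the minimal model program are the case where the face is a ray whose curves cover a divisor. Larger faces occur when one compares different runs of the program, or when a finite group acts.

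We ask what $f$ can be when $X$ is smooth along $Z$. The basic result is the following.

\begin{theorem}[Kawakita, \cite{Kawakita}]\label{th:kawakita}
A threefold divisorial contraction whose centre is a smooth point is, in suitable local parameters, the weighted blow-up with weights $(n,m,1)$ for some coprime positive integers $n$ and $m$.
\end{theorem}

Boissi\`ere and Floris \cite[Theorem~1.2]{BF} extended it to every dimension in the presence of a connected group $G$. They proved that a $G$-equivariant divisorial contraction is a weighted blow-up if its centre is a $G$-simply connected orbit of codimension three in the smooth locus. They also gave an example in which the centre is not an orbit and the conclusion fails. In another direction, Kudryavtsev \cite{Kud} studied the threefold case when $Y$ is only canonical. In all these works the exceptional divisor is irreducible.

Our first result treats arbitrary Fano contractions. Call \emph{Farey set} a non-empty set $\Phi$ of primitive vectors of $\IZ_{>0}^2$, any two of which have determinant $\pm1$. If $Z$ has local equations $x=y=z=0$, the \emph{Farey blow-up} of type $\Phi$ is $\Proj\bigoplus_{k\geq0}\cJ_k$, where
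\begin{equation}\label{eq:farey}
\cJ_k=\bigl(x^iy^jz^l \;:\; ni+mj+l\geq k(n+m)\ \text{ for all }(n,m)\in\Phi\bigr).
\end{equation}
For $\Phi=\{(n,m)\}$ this is the weighted blow-up with weights $(n,m,1)$.

\begin{theorem}\label{th:main}
Let $G$ be an algebraic group. Let $f\colon Y\to X$ be a $G$-equivariant Fano contraction whose centre is a $G$-orbit of codimension three in the smooth locus of $X$. Then $f$ is a $G$-equivariant Farey blow-up. In particular, over each component of the centre there are at most three exceptional divisors. They have distinct discrepancies, and locally they are monomial in a common system of coordinates.

Conversely, every Farey blow-up is a Fano contraction.
\end{theorem}

Here $Y$ need not be $\IQ$-factorial, the relative Picard number is arbitrary, and nothing is assumed on the topology of $G$ or of the orbit. To our knowledge the statement is new even for threefolds with $G$ trivial.

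We then remove the group. The next theorem identifies the exact condition which homogeneity serves to guarantee.

\begin{theorem}\label{th:criterion}
Let $f\colon Y\to X$ be a Fano contraction whose centre $Z$ is a smooth irreducible subvariety of codimension three in the smooth locus of $X$.
\begin{enumerate}
\item The morphism $f$ is a Farey blow-up at a general point of $Z$.
\item Suppose that $f$ is a divisorial contraction with exceptional divisor $E$, and let $p\in Z$. Then $f$ is a weighted blow-up at $p$ if and only if the scheme-theoretic fibre of $E\to Z$ over $p$ is irreducible, generically reduced and of dimension two.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:criterion} extends (2) to several exceptional divisors.

At the remaining points one may hope that $f$ becomes a weighted blow-up after $X$ is embedded in a space of bounded dimension. For contractions to smooth curves in Gorenstein terminal threefolds, dimension five is enough \cite{CCC}. To make the question precise, let $\nu_p(f)$ be the least number of functions in $\cO_{X,p}$, equipped with positive integer weights, whose monomials of weight at least $k$ generate $f_*\cO_Y(-kE)_p$ for every $k$. Thus $\nu_p(f)\geq3$, with equality exactly when $f$ is a weighted blow-up at $p$. In dimension four we find all the weights for which $\nu_p$ is bounded.

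\begin{theorem}\label{th:unbounded}
Fix coprime integers $n\geq m\geq1$. Consider all fourfold divisorial contractions $f$ to a smooth curve in the smooth locus which have weights $(n,m,1)$ at a general point of the curve. Then
\[
\sup_{f,p}\nu_p(f)=
\begin{cases}
3&\text{if } n\leq2,\\
4&\text{if } n=3,\\
\infty&\text{if } n\geq4.
\end{cases}
\]
\end{theorem}

We do not attempt to list the contractions with degenerate fibres.

Let us outline the proofs. In \S\ref{s:val} we express terminality and ampleness as a maximality property of valuations divided by their discrepancy. Comparing a contraction with an auxiliary weighted blow-up in this way is an idea of Kawamata \cite{Kawamata}. It follows that Theorem~\ref{th:kawakita} applies to each exceptional divisor separately, but in coordinates which depend on the divisor. The main step, in \S\ref{s:chain}, attaches to each such valuation a canonical chain of smaller ones, and shows that maximality fails if two chains branch. This gives common coordinates. In \S\ref{s:proof} we pass to higher dimension by threefold slices, as in \cite{BF}. In \S\ref{s:criterion} we lift coordinates from a special slice by a vanishing theorem. The last section shows that the hypotheses of Theorem~\ref{th:main} are sharp and proves Theorem~\ref{th:unbounded}.

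\section{The setup}

\subsection{Convention}
Varieties are quasi-projective over $\IC$. For a divisorial valuation $v=\ord_F$ we write $a(v)$ for the discrepancy of $F$ with respect to $X$. We write $\cI_k(v)\subseteq\cO_X$ for the ideal sheaf $\{v\geq k\}$, and $\gr_v=\bigoplus_k\cI_k(v)/\cI_{k+1}(v)$. An inequality between valuations means an inequality between their values on regular functions.

\subsection{Fano contractions}

\begin{definition}
A \emph{Fano contraction} is a projective birational morphism $f\colon Y\to X$ of normal varieties, not an isomorphism, such that $Y$ is terminal and $-K_Y$ is $f$-ample. It is a \emph{divisorial contraction} if in addition $Y$ is $\IQ$-factorial, $\rho(Y/X)=1$ and $\Exc(f)$ is a prime divisor. It is \emph{$G$-equivariant} if $G$ acts regularly on $X$ and $Y$ and $f$ commutes with the actions.
\end{definition}

Our centres lie in the smooth locus, so \emph{from now on $X$ is smooth}, of dimension $d$. Then $\Exc(f)$ is a union of prime divisors $E_1,\dots,E_s$. Put $v_i=\ord_{E_i}$ and $a_i=a(v_i)$. Since $-K_{Y/X}=-\sum a_iE_i$ is $f$-ample,
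\begin{equation}\label{eq:proj}
Y=\Proj\bigoplus_{k\geq0}\ \bigcap_{i}\cI_{ka_i}(v_i).
\end{equation}
So a Fano contraction is determined by its exceptional valuations.

\begin{remark}\label{rem:one}
Let $Y\to X$ be projective and birational, with $Y$ normal and with exactly one exceptional prime divisor $E$. As $X$ is smooth, some effective exceptional Cartier divisor is relatively antiample \cite[Lemma~2.62]{KM}. Hence $E$ is the exceptional locus, $Y$ is $\IQ$-factorial, $\rho(Y/X)=1$, and $-E$ and $-K_Y$ are relatively ample. The morphism is therefore a divisorial contraction as soon as $Y$ is terminal.
\end{remark}

\subsection{Farey blow-ups}
Let $Z\subset X$ be irreducible of codimension three, and let $x,y,z$ be regular parameters of $\cO_{X,Z}$. The \emph{monomial valuation} with weights $(n,m,1)$ is the smallest valuation of $\cO_{X,Z}$ taking values at least $n,m,1$ on $x,y,z$. Its discrepancy is $n+m$. Wherever $Z$ is smooth and $x,y,z$ generate its ideal $\cI_Z$, the ideal $\cI_k(v)$ is generated by the monomials of weight at least $k$, and $\gr_v=\cO_Z[\bar x,\bar y,\bar z]$ is the polynomial ring in the initial forms. In particular the valuation determines its weights up to order.

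The elements of a Farey set $\Phi$ are non-zero and distinct modulo $2$, so there are at most three. If there are three, one is the sum of the other two. The numbers $n+m$, for $(n,m)\in\Phi$, are distinct, because a common value would divide a determinant.

\begin{definition}
A morphism $f\colon Y\to X$ with smooth centre $Z$ is a \emph{Farey blow-up of type $\Phi$ at $p\in Z$} if, over a neighbourhood of $p$, it is given by \eqref{eq:farey} for some generators $x,y,z$ of $\cI_Z$. It is a \emph{$G$-equivariant Farey blow-up} if this holds at every point of $Z$ and if, for each $(n,m)\in\Phi$ and each $k$, the monomials of $(n,m,1)$-weight at least $k$ generate a $G$-invariant ideal sheaf on $X$.
\end{definition}

When $\Phi$ has one element we recover the $G$-equivariant weighted blow-ups of \cite{BF}.

\begin{lemma}\label{lem:toric}
A Farey blow-up of type $\Phi$ is a Fano contraction with centre $Z$. Its exceptional valuations are the monomial valuations with weights $(n,m,1)$, for $(n,m)\in\Phi$.
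\end{lemma}

\begin{proof}
The map $(x,y,z)\colon X\to\IA^3$ is smooth near $p$, so we may take $X=\IA^3$. Let $\Pi\subset\mathbb R^3$ be the convex hull of $0$, the basis vectors $e_1,e_2,e_3$ and the points $(n,m,1)$. It lies between heights $0$ and $1$. Its bottom face is the triangle $0,e_1,e_2$. Its top face is a copy of the convex hull of $\Phi\cup\{0\}$, which is a primitive segment, a unimodular triangle or a parallelogram of area one. So the only lattice points of $\Pi$ are the listed ones, and they are all vertices.

The cones over the faces of $\Pi$ not containing $0$ subdivide the positive octant and leave its boundary unchanged. They define a toric morphism $W\to\IA^3$ which is an isomorphism outside the origin and has the stated exceptional valuations. As this is the face fan of a convex polytope, $-K_W$ is $\IQ$-Cartier and relatively ample. As every lattice point of $\Pi$ is a vertex, $W$ is terminal. By \eqref{eq:proj}, $W$ is the Farey blow-up.
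\end{proof}

\begin{remark}
Let $(n,m)\in\Phi$ have the largest sum. The other elements of $\Phi$ are Farey parents of $(n,m)$. Their valuations are those of the Kawamata blow-ups of the singular points of the weighted blow-up with weights $(n,m,1)$. These valuations are familiar from the study of canonical thresholds; see for instance \cite{CCW}.
\end{remark}

\section{Preliminaries on valuations}\label{s:val}

The first lemma is standard.

\begin{lemma}\label{lem:monomial}
Let $v$ be a divisorial valuation with centre $Z$ of codimension three, and let $x,y,z$ be regular parameters of $\cO_{X,Z}$. If $v(x)\geq n$, $v(y)\geq m$ and $a(v)=n+m$, then $v$ is monomial in $x,y,z$ with weights $(n,m,1)$.
\end{lemma}

\begin{proof}
The log discrepancy of $v$ for the normal crossing divisor $\{xyz=0\}$ is $a(v)+1-v(x)-v(y)-v(z)\leq0$. Such a log discrepancy is always non-negative, and it vanishes only for monomial valuations \cite[\S5]{JM}.
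\end{proof}

For a divisorial valuation $w$ which is exceptional over $X$ we put
\[
\widetilde w=w/a(w).
\]

\begin{lemma}\label{lem:max}
Let $f\colon Y\to X$ be a Fano contraction with $X$ affine, and let $I\subseteq\{1,\dots,s\}$ be non-empty. If an exceptional divisorial valuation $w$ satisfies $\widetilde w\geq\min_{i\in I}\widetilde v_i$, then $w=v_i$ for some $i\in I$.
\end{lemma}

\begin{proof}
Suppose not. Put $D=\sum a_iE_i$ and take $k$ large and divisible. We find $g\in\cO(X)$ with $\widetilde w(g)<\widetilde v_i(g)$ for all $i\in I$.

If $w$ is exceptional over $Y$, take a section $g$ of $\cO_Y(-kD)$ which generates it at the centre of $w$. The discrepancy of $w$ with respect to $Y$ is $a(w)-w(D)>0$. Hence $w(g)=k\,w(D)<k\,a(w)$, while $v_i(g)\geq ka_i$ for all $i$.

Otherwise $w=v_j$ with $j\notin I$. The sheaf $\cO_Y(-kD-\sum_{i\neq j}E_i)$ is globally generated. So it has a section $g$ with $v_j(g)=ka_j$, and $v_i(g)>ka_i$ for $i\neq j$.
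\end{proof}

\begin{lemma}\label{lem:extract}
Each exceptional valuation $v_i$ of a Fano contraction $Y\to X$ is the exceptional valuation of a divisorial contraction $Y_i\to X$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj} we may assume that $X$ is affine. Take a general $H\in|-kK_Y|$, with $k$ large and divisible, and put $\Delta=\frac1kf_*H$. Then $K_Y+\frac1kH=f^*(K_X+\Delta)$. So $(X,\Delta)$ is klt and $v_i$ has discrepancy zero for this pair.

By \cite[Corollary~1.4.3]{BCHM}, an exceptional divisor of non-positive discrepancy over a klt pair is the only exceptional divisor of a projective birational morphism from a $\IQ$-factorial variety. Let $Y_i\to X$ be this morphism for $v_i$, with exceptional divisor $E_i'$.

Suppose that $w$ is exceptional over $Y_i$ with discrepancy $a(w)-a_iw(E_i')\leq0$. Then every $g\in\cO(X)$ satisfies
\[
w(g)\geq v_i(g)\,w(E_i')\geq v_i(g)\,a(w)/a_i .
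\]
This contradicts Lemma~\ref{lem:max}. So $Y_i$ is terminal, and Remark~\ref{rem:one} applies.
\end{proof}

\section{The chain}\label{s:chain}

\subsection{Construction of the chain}\label{ss:chain}
Let $v$ be monomial in $x,y,z$ with weights $(n,m,1)$, where $n\geq m$ are coprime. For $0<\sigma\leq1$ consider the monomial valuation with weights
\[
(\lceil\sigma n\rceil,\lceil\sigma m\rceil,1).
\]
It is the smallest integer-valued valuation which is at least $\sigma v$. In particular it does not depend on the coordinates in which $v$ is monomial.

For $0<\sigma<1$ the numbers $\sigma n$ and $\sigma m$ are never both integers, so the weights increase one at a time. We obtain a sequence
\[
v^{(2)}\leq v^{(3)}\leq\dots\leq v^{(n+m)}=v,\qquad a(v^{(j)})=j,
\]
which starts with the order of vanishing along the centre. We call it the \emph{chain} of $v$.

Suppose that $v^{(j)}\neq v$ has weights $(q,r,1)$. Then $q\geq r$, and $\delta=nr-mq$ is non-zero. The next term raises the weight of $x$ if $\delta>0$, and the weight of $y$ if $\delta<0$. From $q-1<\sigma n$ and $\sigma m\leq r$ we also get
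\begin{equation}\label{eq:near}
nr\geq m(q-1)+1.
\end{equation}

\subsection{Comparison of two chains}

\begin{proposition}\label{prop:meet}
Let $p$ be a point of a smooth threefold $X$. Let $v$ and $v'$ be two valuations centred at $p$ as in \S\ref{ss:chain}, monomial in possibly different coordinates $x,y,z$ and $x',y',z'$. Let $w$ be the last common term of their chains. Then $\widetilde w\geq\min(\widetilde v,\widetilde v')$ on $\cO_{X,p}$.
\end{proposition}

\begin{proof}
We may assume that $w=v^{(j)}=v'^{(j)}$ differs from $v$ and $v'$. Let $(q,r,1)$ be its weights, so that
\[
\gr_w=\IC[\bar x,\bar y,\bar z]=\IC[\bar x',\bar y',\bar z'],
\]
with generators of degrees $q,r,1$ on both sides. Let $\ell\in\{x,y\}$ and $\ell'\in\{x',y'\}$ be the coordinates whose weights are raised next in the two chains.

\smallskip\noindent\textbf{Step 1.} \emph{The irreducible forms $\bar\ell$ and $\bar\ell'$ are not proportional.}
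Otherwise $w(\ell'-\lambda\ell)>w(\ell)=w(\ell')$ for some $\lambda\in\IC^*$. Since $v^{(j+1)}\geq w$, this gives $v^{(j+1)}(\ell')\geq w(\ell')+1$. Hence $v^{(j+1)}\geq v'^{(j+1)}$ on $x',y',z'$, and so on all functions. By symmetry the two valuations are equal, against the choice of $w$.

\smallskip
Assume now that some $g$ satisfies $\widetilde w(g)<c$, where $c=\min(\widetilde v(g),\widetilde v'(g))$. Let $F\in\gr_w$ be the initial form of $g$. Then
\begin{equation}\label{eq:deg}
\deg F<c(q+r).
\end{equation}

\noindent\textbf{Step 2.} \emph{Both $\bar\ell$ and $\bar\ell'$ divide $F$ with multiplicity greater than $c$.}
If $\bar x^i\bar y^k\bar z^l$ occurs in $F$, then $x^iy^kz^l$ occurs in the expansion of $g$. Therefore
\[
q(i-c)+r(k-c)+l<0\leq n(i-c)+m(k-c)+l.
\]
It follows that
\begin{align}
q(i-c)+r(k-c)&<0,\label{eq:A}\\
(n-q)(i-c)+(m-r)(k-c)&>0.\label{eq:B}
\end{align}
As $n\geq q$ and $m\geq r$, we can eliminate $k-c$ or $i-c$ between these inequalities. With $\delta=nr-mq$ we find
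\begin{equation}\label{eq:sign}
\delta(i-c)>0,\qquad \delta(k-c)<0.
\end{equation}
So $i>c$ if $\ell=x$, and $k>c$ if $\ell=y$. The same argument applies to $v'$.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}
Steps 1 and 2 together with \eqref{eq:deg} give $\deg\bar\ell+\deg\bar\ell'<q+r$. This forces $r<q$, $\ell=y$ and $\ell'=y'$. In particular $m-r\geq1$, $\delta<0$ and $\bar y'\in\IC[\bar y,\bar z]$.

View $F$ as a polynomial in $\bar x$, and let $\bar x^iH(\bar y,\bar z)$ be one of its non-zero terms. Let $k$ be the multiplicity of $\bar y$ in $H$. Then \eqref{eq:B} and \eqref{eq:sign} hold for $(i,k)$, so $i<c$. The form $\bar y'$ is prime to $\bar y$ and divides $H$ with multiplicity greater than $c$. Hence $qi+rk+rc<\deg F<c(q+r)$, and so
\[
r(k-c)<q(c-i)-rc\leq(q-r)(c-i).
\]
Combining this with \eqref{eq:B} we obtain
\[
r(n-q)(c-i)<(m-r)\,r(k-c)<(m-r)(q-r)(c-i).
\]
Thus $r(n-q)<(m-r)(q-r)$. On the other hand, \eqref{eq:near} and $m-r\geq1$ give
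\[
r(n-q)\geq(m-r)(q-1)-(r-1)\geq(m-r)(q-r).
\]
This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

We begin with dimension three.

\begin{proposition}\label{prop:three}
A threefold Fano contraction whose centre is a smooth point is a Farey blow-up. All its exceptional valuations belong to the chain of the one with largest discrepancy.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. By Lemma~\ref{lem:extract} and Theorem~\ref{th:kawakita}, each $v_i$ is monomial in some coordinates, with weights $(n_i,m_i,1)$ where $n_i\geq m_i$ are coprime.

Number the $v_i$ so that $a_s$ is maximal. For $i\neq s$, let $w$ be the last common term of the chains of $v_i$ and $v_s$. By Proposition~\ref{prop:meet} and Lemma~\ref{lem:max}, $w$ equals $v_i$ or $v_s$. In the second case $v_s$ would precede $v_i$ in the chain of $v_i$, giving $a_s<a_i$. So $v_i$ belongs to the chain of $v_s$. All the $v_i$ are therefore monomial in the coordinates $x,y,z$ of $v_s$.

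The vectors $\gamma_i=(n_i,m_i)$ are primitive and distinct. Suppose that $|\det(\gamma_i,\gamma_j)|\geq2$. By Pick's formula, the triangle $0,\gamma_i,\gamma_j$ contains a lattice point
\[
\gamma=\theta_i\gamma_i+\theta_j\gamma_j,\qquad \theta_i,\theta_j\geq0,\quad\theta_i+\theta_j\leq1,
\]
which is not a vertex. Let $u$ be the monomial valuation with weights $(\gamma,1)$. Then $a(u)=\theta_ia_i+\theta_ja_j$. Also $u\geq\theta_iv_i+\theta_jv_j$ on monomials, hence on all functions. So $\widetilde u\geq\min(\widetilde v_i,\widetilde v_j)$, which contradicts Lemma~\ref{lem:max}.

Thus the $\gamma_i$ form a Farey set. We conclude by Lemma~\ref{lem:toric} and \eqref{eq:proj}.
\end{proof}

\begin{proposition}\label{prop:generic}
A Fano contraction with smooth irreducible centre $Z$ of codimension three is a Farey blow-up at a general point of $Z$.
\end{proposition}

\begin{proof}
The property is open on $Z$, so it is enough to find one such point. After shrinking $X$, every $E_i$ maps onto $Z$, and there is a smooth morphism $t\colon X\to\IA^{d-3}$ which is \'etale on $Z$.

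Let $b\in\IA^{d-3}$ be general, and denote fibres over $b$ by a subscript. By generic smoothness on a log resolution, $Y_b$ is terminal, the divisor $\sum E_{i,b}$ is reduced, and $K_{Y_b/X_b}=\sum a_iE_{i,b}$. By generic base change, the restriction map
\begin{equation}\label{eq:lift}
f_*\cO_Y(-D)\longrightarrow f_*\cO_{Y_b}(-D_b)
\end{equation}
is surjective for each of the finitely many divisors $D=\sum c_iE_i$ with integers $0\leq c_i\leq a_i$.

Fix $p\in Z\cap X_b$. By Proposition~\ref{prop:three}, $Y_b\to X_b$ is a Farey blow-up at $p$, in some coordinates $x_0,y_0,z_0$. Its exceptional divisors have distinct discrepancies, so each $E_{i,b}$ has exactly one component over $p$. Let $(n_i,m_i,1)$ be the weights of this component; then $n_i+m_i=a_i$.

By \eqref{eq:lift}, the coordinates lift to $x,y,z\in\cO_{X,p}$ with $v_i(x)\geq n_i$, $v_i(y)\geq m_i$ and $v_i(z)\geq1$ for every $i$. These functions vanish on $Z$ and have independent differentials at $p$, so they generate $\cI_Z$ near $p$. By Lemma~\ref{lem:monomial}, each $v_i$ is monomial in $x,y,z$ with weights $(n_i,m_i,1)$. We conclude again by Lemma~\ref{lem:toric} and \eqref{eq:proj}.
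\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The orbit $Z$ is smooth. By Proposition~\ref{prop:generic}, applied near one of its components, $f$ is a Farey blow-up of some type $\Phi$ at one point of $Z$. Translating the coordinates by $G$ gives the same at every point.

For $(n,m)\in\Phi$, let $D$ be the sum of the exceptional divisors of discrepancy $n+m$. It is $G$-stable. Near any point of $Z$, the monomials of $(n,m,1)$-weight at least $k$ generate $f_*\cO_Y(-kD)$, which is a $G$-invariant ideal sheaf. The converse is Lemma~\ref{lem:toric}.
\end{proof}

\begin{remark}
If $\Phi$ contains a vector other than $(1,1)$, the corresponding ideal of weight at least $2$ defines a non-zero proper invariant subbundle of the conormal bundle of $Z$. So if the stabiliser of a point of $Z$ acts irreducibly on the normal space, the ordinary blow-up is the only $G$-equivariant Fano contraction with centre $Z$.
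\end{remark}

\section{Proof of Theorem~\ref{th:criterion}}\label{s:criterion}

Part (1) is Proposition~\ref{prop:generic}. For part (2) we need the surjectivity of \eqref{eq:lift} on a special slice. We use two facts about a $\IQ$-Cartier Weil divisor $D$ on a klt variety $Y$. The sheaf $\cO_Y(D)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}. If $f$ is projective and $D-K_Y$ is $f$-ample, then $R^if_*\cO_Y(D)=0$ for $i>0$ \cite[Theorem~1-2-5]{KMM}.

\begin{lemma}\label{lem:base}
Let $f\colon Y\to X$ be projective and birational, with $X$ smooth, $Y$ klt, and a single exceptional prime divisor $E$. Put $\cI_k=f_*\cO_Y(-kE)$. Let $t\colon X\to\IA^e$ be a smooth morphism which is \'etale on $f(E)$, with fibres $X_0$ and $Y_0$ over the origin. Assume that $Y_0$ is normal and birational to $X_0$, and put $E_0=E|_{Y_0}$. Then for all $k\geq0$,
\[
\cI_k\cO_{X_0}=f_*\cO_{Y_0}(-kE_0),
\]
and $\cO_X/\cI_k$ is flat over $\IA^e$ along $X_0$.
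\end{lemma}

\begin{proof}
The sheaf $\mathcal F=\cO_Y(-kE)$ is Cohen--Macaulay and $Y_0$ has codimension $e$. So $t_1,\dots,t_e$ is a regular sequence on $\mathcal F$ near $Y_0$, and $\mathcal F/t\mathcal F$ is a Cohen--Macaulay sheaf with support $Y_0$. The variety $Y$ is smooth wherever $Y_0$ is. Hence $\mathcal F/t\mathcal F$ agrees with $\cO_{Y_0}(-kE_0)$ in codimension one, and therefore everywhere.

The higher direct images of $\mathcal F$ vanish, by Remark~\ref{rem:one}. Dividing by the $t_j$ one at a time preserves this vanishing and gives $\cI_k/t\cI_k=f_*\cO_{Y_0}(-kE_0)$. In particular $\cI_k/t\cI_k\to\cO_{X_0}$ is injective. Flatness follows from the local criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}(2)]
By part (1), $v=\ord_E$ is monomial at the generic point of $Z$, with weights $(n,m,1)$ where $n\geq m$ are coprime. If $f$ is a weighted blow-up at $p$, then the fibre $E_p$ is $\IP(n,m,1)$.

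Conversely, assume that $E_p$ is irreducible, generically reduced and of dimension two, with generic point $\eta$. Put $e=d-3$. After shrinking $X$ around $p$, choose a smooth morphism $t\colon X\to\IA^e$, \'etale on $Z$, with $X_0$ irreducible and $X_0\cap Z=\{p\}$.

\smallskip\noindent\textbf{Step 1.} \emph{The divisor $E$ is Cartier at $\eta$.}
The ring $\cO_{E,\eta}$ has dimension $e$ and maximal ideal $(t_1,\dots,t_e)$, so it is regular. The $\cO_E$-module
\[
Q_k=\cO_Y(-kE)/\cO_Y(-(k+1)E)
\]
has rank one. It has depth $e$ at $\eta$, since both terms of the quotient are Cohen--Macaulay. So it is invertible at $\eta$.

A terminal variety is smooth in codimension two. The product map $Q_1^{\otimes k}\to Q_k$ is therefore an isomorphism in codimension one on $E$, and hence at $\eta$. Let $h\in\cO_Y(-E)_\eta$ lift a generator of $Q_1$. Then $h^k$ generates $Q_k$, so
\[
\cO_Y(-E)_\eta=(h)+\cO_Y(-(k+1)E)_\eta\qquad\text{for all }k\geq1.
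\]
When $kE$ is Cartier, the last term lies in $\fm_\eta\cO_Y(-E)_\eta$. By Nakayama's lemma, $h$ is an equation of $E$ at $\eta$.

\smallskip\noindent\textbf{Step 2.} \emph{The special slice.}
We now have $\fm_\eta=(h,t_1,\dots,t_e)$, so $Y_0$ is regular at $\eta$ with uniformiser $h$. The scheme $Y_0$ has dimension three, hence is Cohen--Macaulay, and it is smooth outside $E_p$. Thus $Y_0$ is normal and $E_0$ is a prime divisor.

Put $v_0=\ord_{E_0}$ and $\fb_k=\cI_k(v_0)\subseteq R=\cO_{X_0,p}$. By Lemma~\ref{lem:base}, $\fb_k$ is the image of $\cI_k(v)_p$. By flatness, its colength is the number of monomials of weight less than $k$. So $B=\gr_{v_0}$ is a graded \emph{domain} with the Hilbert function of a polynomial ring with generators of degrees $n,m,1$.

\smallskip\noindent\textbf{Step 3.} \emph{Construction of the coordinates.}
If $n=1$, Lemma~\ref{lem:monomial} applies to any three generators of $\cI_Z$, and we are done. So assume $n>m$. Then $\dim B_m=2$. Choose a non-zero $\bar z_0\in B_1$, and choose $\bar y_0\in B_m$ not proportional to $\bar z_0^{\,m}$.

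A non-zero weighted homogeneous polynomial in $\bar y_0,\bar z_0$ is, up to a scalar, a product of factors $\bar z_0$ and $\bar y_0-\lambda\bar z_0^{\,m}$. As $B$ is a domain, $\bar y_0$ and $\bar z_0$ are algebraically independent. Counting dimensions, we see that they generate $B$ in all degrees less than $n$. If $y_0,z_0\in R$ lift them, it follows that
\[
\fm_R=(y_0,z_0)+\fb_n .
\]

Select three regular parameters of $R$ among $y_0$, $z_0$ and the elements of $\fb_n$. Suitably ordered, they lie in $\fb_n$, $\fb_m$ and $\fb_1$. Lift them to $x\in\cI_n(v)$, $y\in\cI_m(v)$ and $z\in\cI_1(v)$. These generate $\cI_Z$ near $p$. By Lemma~\ref{lem:monomial} and \eqref{eq:proj}, $f$ is the weighted blow-up in $x,y,z$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f$ be a Fano contraction as in Theorem~\ref{th:criterion}, all of whose exceptional divisors dominate $Z$. Let $Y'\to X$ be the divisorial contraction which extracts the one of largest discrepancy, and let $E'\subset Y'$ be its exceptional divisor. Then $f$ is a Farey blow-up at $p\in Z$ if and only if $E'_p$ is irreducible, generically reduced and of dimension two.
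\end{corollary}

\begin{proof}
The condition on $E'_p$ says that $\ord_{E'}$ is monomial in generators of $\cI_Z$ at $p$. By \S\ref{s:proof}, the other exceptional valuations belong to its chain. They are therefore monomial in any coordinates in which it is.
\end{proof}

\section{Counter-examples}\label{s:examples}

\subsection{The hypotheses of Theorem~\ref{th:main}}
One classical construction shows that three of the hypotheses are sharp. Let $c\geq3$. Blow up the origin of $\IA^c$, and then a smooth quadric $\{q=0\}$ in the exceptional divisor. Call the result $W$. The first exceptional divisor becomes a $\IP^{c-1}$ with normal bundle $\cO(-3)$. The morphism from $W$ to the normalised blow-up $Y$ of $(q)+\fm_0^3$ contracts it to a point of type $\frac13(1,\dots,1)$.

The remaining divisor has discrepancy $c$, yet every regular parameter has order one along it. So it is not monomial in any coordinates.

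For $c\geq4$ the variety $Y$ is terminal, so the theorem does not extend to codimension $c$. For $c=3$ it is canonical and $W\to Y$ is crepant. So ``terminal'' cannot be weakened to ``canonical'', nor ``ample'' to ``nef''.

\subsection{Small weights}
We prove the upper bounds in Theorem~\ref{th:unbounded}. Let $Z$ be a curve, $v=\ord_E$ and $n\leq3$. The case $n=1$ follows from Lemma~\ref{lem:monomial}, so let $n\geq2$.

The graded pieces of $\gr_v$ at $p$ are torsion-free, hence free, over the discrete valuation ring $A=\cO_{Z,p}$. So the surjection $\cI_Z/\cI_Z^2\to\cI_1(v)/\cI_2(v)$ splits at $p$. We get generators $x,y,z$ of $\cI_Z$ with $v(x)\geq2$ and $v(y)\geq m$, such that those of value one form a basis of $\cI_1(v)/\cI_2(v)$. If $n=2$, Lemma~\ref{lem:monomial} gives $\nu_p(f)=3$.

Let $n=3$. Give $\bar x,\bar y,\bar z$ the degrees $2,m,1$, and consider the graded map $A[\bar x,\bar y,\bar z]\to\gr_v$. In degree two the source has larger rank than the target. So the kernel contains a form $\Psi$ of degree two which is not divisible by the uniformiser of $A$. The variables of degree one are algebraically independent in $\gr_v$. Hence $\Psi$ involves $\bar x$, after exchanging $x$ and $y$ if necessary when $m=2$.

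Lifting the coefficients of $\Psi$, we obtain $x'=\Psi(x,y,z)$ with $v(x')\geq3$. The functions $x',y,z$ are regular parameters of $\cO_{X,Z}$, so $v$ is monomial in them. Let $J_k\subseteq\cI_k(v)_p$ be the ideal generated by the monomials in $x,y,z,x'$ of weight at least $k$, for the weights $2,m,1,3$. We have maps
\[
A[\bar x,\bar y,\bar z,\bar x']/(\Psi)\twoheadrightarrow\bigoplus_kJ_k/J_{k+1}\longrightarrow\gr_v .
\]
The composite is an isomorphism over the fraction field of $A$, and its source is torsion-free. So the second map is injective. By induction on $k$ this gives $J_k=\cI_k(v)_p$. Hence $\nu_p(f)\leq4$.

\subsection{Degenerations of weighted blow-ups}
For the lower bounds we degenerate a weighted blow-up of a surface. The construction is a local analogue of the degenerations of del Pezzo surfaces governed by Markov-type equations in \cite{HP}. Similar recursions occur for Mori's extremal neighbourhoods of type $k2A$ \cite{Mori,HTU}.

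Let $n\geq3$, and let $\alpha,\beta$ be positive integers with
\begin{equation}\label{eq:markov}
\alpha^2+n\beta^2-1=n\alpha\beta .
\end{equation}
Then $\alpha$ is prime to $n\beta$. Let $\pi_0\colon S_0\to\IP^2$ be the toric weighted blow-up with weights $(\alpha^2,n\beta^2)$ in affine coordinates $\xi,\zeta$, and let $C_0$ be its exceptional curve. We have
\[
K_{S_0/\IP^2}=n\alpha\beta\,C_0,\qquad C_0^2=-\frac1{n\alpha^2\beta^2},\qquad K_{S_0}^2=9-n .
\]

\begin{lemma}\label{lem:surface}
There are a smooth pointed curve $(T,0)$ and a projective birational morphism $\pi\colon\cS\to\IP^2\times T$, with $\cS$ normal and $K_\cS$ $\IQ$-Cartier, whose fibre over $0$ is $\pi_0$ and whose other fibres are weighted blow-ups of a point with weights $(n,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the two torus-fixed points of $C_0$ have types
\[
\tfrac1{\alpha^2}(1,-n\alpha\beta-1)\qquad\text{and}\qquad\tfrac1{n\beta^2}(1,-n\alpha\beta-1).
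\]
They are $T$-singularities or smooth points \cite[\S2]{HP}. The first has a $\IQ$-Gorenstein smoothing. The second is $\{u_1u_2=u_3^{n\beta}\}/\frac1\beta(1,-1,-\alpha)$. Its $\IQ$-Gorenstein deformation $u_1u_2=(u_3^\beta-t)^n$ has, for $t\neq0$, one singular point, of type $A_{n-1}$.

The obstructions to globalising local deformations lie in $H^2(T_{S_0})$, which is dual to $\operatorname{Hom}(T_{S_0},\omega_{S_0})$. Since $-K_{S_0}$ is effective, this space embeds in the space of reflexive $1$-forms on $S_0$, which is zero. This is the argument of \cite[Proposition~3.1]{HP}. As $H^2(\cO_{S_0})=0$, the versal $\IQ$-Gorenstein deformation can be taken algebraic and projective. We obtain a projective $\IQ$-Gorenstein family $\cS\to T$ with central fibre $S_0$, whose other fibres have exactly one singular point, of type $A_{n-1}$.

After an \'etale base change, $L=\pi_0^*\cO(1)$ extends to $\cS$. Its sections extend too, because $H^1(L)=0$. After shrinking $T$ they define $\pi$, which is birational on each fibre since $L^2=1$.

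For $t\neq0$ the minimal resolution of $S_t$ has $K^2=9-n$, so it has $n$ exceptional curves over $\IP^2$. Of these, $n-1$ form a chain of $(-2)$-curves. The configuration contracts to a smooth surface, so the last one is a $(-1)$-curve meeting an end of the chain. This is the configuration obtained by blowing up $n$ successive points along a smooth curve germ. Hence $S_t\to\IP^2$ is a weighted blow-up with weights $(n,1)$.
\end{proof}

We shall use inversion of adjunction in the following form \cite[Theorem~5.50]{KM}. If $V$ is normal with $K_V$ $\IQ$-Cartier, and a Cartier divisor $V_0\subset V$ is normal and klt, then $(V,V_0)$ is plt near $V_0$. In particular, every exceptional divisor over $V$ with centre in $V_0$ has positive discrepancy with respect to $V$.

\begin{proposition}\label{prop:example}
Let $m<n$ be prime to $n$. There is a fourfold divisorial contraction $f\colon Y\to X$ to a smooth curve $Z$ in a smooth fourfold, with weights $(n,m,1)$ at a general point, which has the following property. On a slice through some $p\in Z$, with coordinates $\xi,\zeta,y$, the ideal $f_*\cO_Y(-kE)$ restricts to
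\[
\fb_k=\Bigl(\xi^i\zeta^jy^l\;:\;\tfrac\alpha\beta\,i+\tfrac{n\beta}\alpha\,j+ml\geq k\Bigr)\qquad\text{for all }k.
\]
\end{proposition}

\begin{proof}
The exceptional locus $\cC$ of $\pi$ is a divisor meeting each $S_t$ in one irreducible curve. So it is prime, and its image is a section $Z'$ of $\IP^2\times T\to T$. A general fibre shows that $\cC$ has discrepancy $n$. By adjunction, $\cC|_{S_0}=\alpha\beta\,C_0$, and $\cC|_{S_t}$ is reduced for $t\neq0$. The threefold $\cS$ is klt by inversion of adjunction, so Lemma~\ref{lem:base} applies to $\pi$ at every point of $T$.

Let $X=\IP^2\times T\times\IA^1_y$ and $Z=Z'\times\{0\}$. Define a valuation by
\[
v\Bigl(\sum_lg_ly^l\Bigr)=\min_l\,\bigl(\ord_\cC(g_l)+ml\bigr).
\]
Then $\cI_k(v)=\sum_ly^l\,\cI_{k-ml}(\ord_\cC)$. The algebra $\bigoplus_k\cI_k(v)$ is finitely generated, because $-\cC$ is $\pi$-ample. Let $f\colon Y\to X$ be its $\Proj$.

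By Lemma~\ref{lem:base}, the sheaves $\cO_X/\cI_k(v)$ are flat over $T$, and $\cI_k(v)$ restricts to $\fb_k$ on $X_0$. So $Y_0$ is the weighted blow-up with weights $(\alpha^2,n\beta^2,m\alpha\beta)$. Likewise, for $t\neq0$, $Y_t$ is a weighted blow-up with weights $(n,m,1)$.

It follows that $Y$ is normal and that $f$ has a single exceptional prime divisor $E$. By the construction of $Y$, the valuations $v$ and $\ord_E$ are proportional. Both have value group $\IZ$, so they are equal.

By Remark~\ref{rem:one}, it remains to see that $Y$ is terminal. Consider an exceptional divisor over $Y$. If its centre dominates $T$, its discrepancy is positive because the general $Y_t$ is terminal. Otherwise its centre lies in some $Y_t$. This fibre is klt, so the discrepancy is positive by inversion of adjunction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:unbounded}]
In Proposition~\ref{prop:example}, the $\IC$-algebra $B=\bigoplus_k\fb_k/\fb_{k+1}$ is generated by $\nu_p(f)$ elements. The monomials in $\xi,\zeta,y$ form a basis of $B$, and the degree of a monomial is the integer part of its weight. The product of two of them in $B$ is their usual product if the degrees add, and zero otherwise. So $\nu_p(f)$ is at least the number of non-constant monomials which are \emph{indecomposable}, that is, not a product in $B$ of two non-constant monomials.

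For $n=3$ take $(\alpha,\beta)=(2,1)$. Then $\zeta$ has degree $1$ and $\zeta^2$ has degree $3$. So $\xi,\zeta,\zeta^2,y$ are indecomposable, and $\nu_p(f)\geq4$.

For $n\geq4$ define
\[
\beta_0=0,\qquad\beta_1=1,\qquad\beta_{j+1}=(n-2)\beta_j-\beta_{j-1}.
\]
This sequence is strictly increasing, and by induction
\[
\beta_j^2-\beta_{j-1}\beta_{j+1}=\beta_j^2-(n-2)\beta_j\beta_{j-1}+\beta_{j-1}^2=1 .
\]
Fix $N\geq1$. Then $\beta=\beta_N$ and $\alpha=\beta_N+\beta_{N-1}$ satisfy \eqref{eq:markov}. Put $\theta_j=\beta_{j-1}/\beta_j$, so that $\xi^i$ has degree $i+\lfloor i\theta_N\rfloor$.

The fractions $\theta_1<\dots<\theta_N$ are successive Farey neighbours. A fraction lying strictly between two Farey neighbours has a larger denominator than both. So for $j\leq N$, every fraction in $[\theta_j,\theta_N]$ has denominator at least $\beta_j$.

Suppose that $\xi^{\beta_j}$ is decomposable for some $1\leq j\leq N$. Then $\beta_j=i+i'$ with $i,i'>0$ and
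\[
\lfloor i\theta_N\rfloor+\lfloor i'\theta_N\rfloor=\lfloor\beta_j\theta_N\rfloor\geq\beta_{j-1}.
\]
Hence one of the fractions $\lfloor i\theta_N\rfloor/i$ and $\lfloor i'\theta_N\rfloor/i'$ lies in $[\theta_j,\theta_N]$. Its denominator is less than $\beta_j$, which is impossible. So $\xi^{\beta_1},\dots,\xi^{\beta_N}$ are indecomposable and $\nu_p(f)\geq N$. As $N$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
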